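# Topologically enforced dynamical quantum phase transitions beyond band theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bloch band undergoes a dynamical quantum phase transition (DQPT) when it is quenched into bands that all differ from it topologically. The known argument treats one crystal momentum at a time and does not apply to correlated states. We extend the criterion to interacting systems. For any many-body initial state at integer filling, ergodic post-quench phases bring the return amplitude arbitrarily close to zero unless the many-body Chern number is a sum of post-quench band Chern numbers. For short-range correlated states and an equally spaced post-quench spectrum, ergodicity is not needed. With two bands, or at low excitation density, overlap nodes place a Fisher zero within $O(1/\ln L)$ of the first period of real time, in any dimension. In one dimension, we prove that symmetry-protected matrix product states develop a true singularity of the dynamical free energy, and that it survives weak post-quench interactions. The quench from the AKLT state to the large-$D$ Heisenberg chain is an example.

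***Introduction.*** Experiments with trapped ions and cold atoms can follow an isolated many-body state through a sudden quench [1,2]. The system is prepared in a state $|\Psi\rangle$ and released under a Hamiltonian $H_F$. On a lattice of $\Omega=L^d$ unit cells, the return amplitude and the dynamical free energy are

$$G(t)=\langle\Psi|e^{-iH_Ft}|\Psi\rangle,\qquad f(t)=-\limsup_{L\to\infty}\frac1\Omega\ln|G(t)|^2 .\tag{1}$$

Heyl, Polkovnikov and Kehrein found that $f$ can be singular at finite times, which defines a DQPT [3]. As in the Yang–Lee theory, its finite-size signature is the approach of the complex zeros of $G$, the Fisher zeros, to the real axis.

The connection with topology was first established for two-band models [4,5]. Huang and Balatsky [6] treated one filled band among many. If its overlap with every post-quench band has a node, then at some momentum no band carries more than half of the weight. Ergodicity of the dynamical phases then drives $G$ toward zero, and distinct topological indices guarantee the nodes. Mendl and Budich [7] stressed that this gives only an approach to zero, analyzed exact zeros by dimension counting, and left the case of several filled bands open. Later work has covered further multiband models, crystalline symmetries and exact two-band criteria [8–10].

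All of these criteria rest on the factorization $G=\prod_{\boldsymbol k}G_{\boldsymbol k}$, which interactions destroy. DQPTs have been seen numerically after quenches out of the Haldane phase [11], and can be located using cumulants [12] or transfer matrices [13,14]. We know of no general result showing that the topology of an interacting state forces them.

This work provides three such results. Theorem 1 extends the criterion of Ref. [6] to arbitrary initial states and any number of filled bands. Theorem 2 removes ergodicity for equally spaced spectra, and gives a critical time that stays bounded as $L\to\infty$. Theorem 3 gives a true singularity of $f$ in symmetry-protected chains, with interactions both before and after the quench. Proofs are in the Supplemental Materials (SM).

***Amplitude condition for many-body states.*** In a correlated system, the boundary twist $\boldsymbol\theta$ plays the role of crystal momentum [15]. We put the twist on the boundary bonds, so that Hamiltonians are $2\pi$-periodic in each component of $\boldsymbol\theta$.

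Let $H_F$ be a free-fermion Hamiltonian with $N_B$ isolated bands $\varepsilon_n(\boldsymbol k)$, where $\boldsymbol k=(2\pi\boldsymbol m+\boldsymbol\theta)/L$. Let $|\Psi(\boldsymbol\theta)\rangle$ be any normalized state of $r\Omega$ particles, $0<r<N_B$, that is continuous and periodic in $\boldsymbol\theta$ up to a phase. It may be interacting or disordered. For a set $S$ of $r$ bands, let $|\Phi_S\rangle$ be the state that fills them, and write

$$p_S(\boldsymbol\theta)=|\langle\Phi_S(\boldsymbol\theta)|\Psi(\boldsymbol\theta)\rangle|^2,\qquad \mu=\min(r,N_B-r).$$

By *phase ergodicity* we mean that, for a dense set of twists, the $N_B\Omega-1$ spacings of the single-particle levels are rationally independent. This holds for generic analytic dispersions. It fails when the levels obey integer identities, as finite-range models in $d\ge2$ do at large $L$.

**Theorem 1.** *Assume phase ergodicity. If for every $S$ there is a twist with $p_S\le2^{-\mu\Omega}$, then $\inf_{\boldsymbol\theta,\,t>0}|G(\boldsymbol\theta,t)|=0$.*

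For $L=r=1$ the twist is the crystal momentum, the threshold is $\frac12$, and we recover the criterion of Ref. [6]. In general, $G$ is the value of a polynomial with one phase variable per mode. If this polynomial never vanishes, its winding numbers select a dominant Slater determinant, as in the theory of amoebas [16]. Flux threading [17] then forces that determinant to consist of completely filled bands.

In two dimensions, two families of states with different Chern numbers have a node in their overlap [6,18]. Indeed, a nowhere vanishing overlap would identify their line bundles. The state $\Phi_S$ has many-body Chern number $\sum_{n\in S}C_n$ [15], so Theorem 1 applies whenever

$$C_\Psi\neq\sum_{n\in S}C_n\quad\text{for every set $S$ of $r$ bands.}\tag{2}$$

No weaker condition on the Chern numbers would suffice. If Eq. (2) fails for some $S$, then $\Phi_S$ has the same Chern number as $\Psi$, and $|G|\equiv1$ for it.

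***DQPT within one period.*** Theorem 1 says nothing about how long one must wait. To control the time, we use locality in place of ergodicity. Let

$$H_F=\Delta N,\qquad N=\sum_{\boldsymbol x}n_{\boldsymbol x},$$

where the eigenvalues of $N$ in the sector of $\Psi$ are integers between $0$ and $M\Omega$, with $M$ a fixed positive integer. Examples are atomic limits, flat Chern bands and commuting-projector Hamiltonians.

Call an error *negligible* if it is $O(e^{-L^\gamma})$ for some $\gamma>0$, uniformly in twists, positions and operators. We assume two properties for every exponent $0<a<1$.

1. *Clustering.* For parity-even operators of unit norm whose supports are at least $L^a$ apart, $\langle AB\rangle-\langle A\rangle\langle B\rangle$ is negligible.
2. *Local uniformity.* There is one translation-invariant infinite system, with a state $\omega$ and bounded even terms $n_{\boldsymbol x}$ whose tails decay exponentially. On every cube of side $L^a$, an on-site gauge transformation makes the finite system agree with it up to negligible errors in norm. This applies to the reduced state on the cube and to the terms centered in its middle half.

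These are the usual properties of a gapped phase [19]. They hold for band insulators. By Lieb–Robinson bounds, they are preserved under finite-time evolution with local, translation-invariant, charge-conserving interactions. They are also preserved along any path of such Hamiltonians that stays uniformly gapped for all twists [20].

Let $p_0$ and $p_{\max}$ be the weights of $\Psi$ at $N=0$ and $N=M\Omega$.

**Theorem 2.** *There are constants $A$ and $L_0$ with the following property. Let $L\ge L_0$, and suppose that at this size $p_0\le2^{-M\Omega}$ for some twist. Suppose also that either*

*(a) $M=1$ and $p_{\max}\le2^{-\Omega}$ for some twist, or*

*(b) for some twist and some $\sigma>0$,*

$$\ln\langle e^{\sigma N}\rangle+2\langle N\rangle<\sigma\Omega .\tag{3}$$

*Then, for some twist and one of the sizes $L$ and $L+1$, $G$ has a zero within distance $A/(\Delta\ln L)$ of the interval $[0,2\pi/\Delta]$.*

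Nodes satisfy the conditions on $p_0$ and $p_{\max}$. For two flat bands with Chern numbers $\pm C_F$ at half filling, case (a) gives

$$|C_\Psi|\ne|C_F|\ \Longrightarrow\ \text{Fisher zeros pinch the real axis within one period.}\tag{4}$$

This is the interacting form of the criterion of Vajna and Dóra [4]. In particular, a correlated two-band Chern insulator quenched to a staggered potential always has such zeros.

Case (b) allows any number of bands. If the ground state of $H_F$ is unique, its Chern number need only differ from $C_\Psi$. Equation (3) limits the excitation density. For Poissonian or narrower statistics, $\ln\langle e^{N}\rangle\le(e-1)\langle N\rangle$, it holds with $\sigma=1$ up to a quarter of a quantum per cell.

The mechanism is a quantization of Fisher zeros. Here $G=\langle z^N\rangle$ with $z=e^{-i\Delta t}$ is a counting generating function, whose singularities are known to distinguish phases [21–23]. Suppose it has no zeros near the unit circle. Then its logarithm on the circle is fixed by local cumulants, as in Barvinok's interpolation method [24]. The number of zeros inside the circle, per cell, is therefore the same for sizes $L$ and $L+1$, and so is an integer. A node is a zero at $z=0$, which makes this integer positive. Conditions (a) and (b) rule that out.

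***Symmetry-protected DQPT.*** In one dimension we can show that $f$ itself is singular, using only periodic boundary conditions. Let

$$|\Psi\rangle\propto\sum_{s_1,\dots,s_L}\operatorname{tr}(A^{s_1}\cdots A^{s_L})\,|s_1\cdots s_L\rangle$$

be an injective matrix product state in the gauge $\sum_sA^sA^{s\dagger}=1$. An on-site symmetry $u_g$ acts on the virtual space through a unitary $V_g$ [25]:

$$\sum_{s'}(u_g)_{ss'}A^{s'}=e^{i\alpha_g}V_g^\dagger A^sV_g .\tag{5}$$

Symmetry-protected order is signaled by commuting symmetries $g,g'$ for which $V_g$ and $V_{g'}$ do not commute [26]. We quench to the translation-invariant Hamiltonian

$$H_F=\sum_xh_x+\eta\sum_xv_x .\tag{6}$$

Here $h$ acts on one site and may have any number of levels. The term $v$ is any interaction on $R\ge2$ consecutive sites with $\|v\|\le1$.

**Theorem 3.** *Let $V_gV_{g'}\ne V_{g'}V_g$, and let $h$ and $v$ commute with the symmetry $g'$. Suppose that, up to a phase, $e^{-iht}$ equals or comes arbitrarily close to $u_g$ at positive times. Then there is a finite $T$ such that $f$ is not analytic on $[0,T]$ at $\eta=0$. If this unperturbed $f$ is finite on $[0,T]$, there is an $\eta_0>0$ such that $f$ is non-analytic on $[0,T]$ for all $|\eta|<\eta_0$ and all such $v$. If $e^{-iht}$ equals $u_g$ up to a phase at some time, that time can be taken as $T$.*

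Suppose a symmetric $h$ has nondegenerate levels with rationally independent spacings. Its evolution then comes close to every $u_g$. For a finite abelian symmetry group, the theorem therefore covers every injective matrix product state in every nontrivial phase.

The reason for the singularity is that the echo revives in a different symmetry sector. At $t=0$ the leading eigenvector of the transfer matrix is the identity. Near the revival it is close to $V_g^\dagger$, which is charged under $g'$ by the selection rule for string order [26]. We show that an analytic $f$ cannot connect the two. A related crossing, enforced by an anomaly, has been found in the counting statistics of open spin chains [27].

***Two examples.*** Consider first the AKLT state [28], with $A^a=\sigma^a/\sqrt3$ for $a=x,y,z$, and

$$H_F=D\sum_x(S^z_x)^2+J\sum_x\boldsymbol S_x\cdot\boldsymbol S_{x+1}.$$

Since $e^{-i\pi(S^z)^2}=e^{-i\pi S^z}$, we take $T=\pi/D$, $V_g=\sigma^z$ and $V_{g'}=\sigma^x$. At $J=0$ the transfer matrix has eigenvalues $(1\pm2e^{-iDt})/3$ and $-1/3$ (twice), so

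$$f(t)=-\ln\frac{5+4|\cos Dt|}{9}.$$

This is finite and has a kink at $t=\pi/2D$. By Theorem 3, a singularity persists before $\pi/D$ for all sufficiently small $|J|/D$, where the chain has no known exact solution.

The second example shows that neither ergodicity in Theorem 1 nor Eq. (3) in Theorem 2(b) can simply be dropped. Take four atomic levels $|1\rangle,\dots,|4\rangle$ with energies $-3,-1,1,3$. Let $(\alpha_{\boldsymbol k},\beta_{\boldsymbol k})$ be a normalized spinor with Chern number $1$, and fill the two bands

$$\alpha|1\rangle+\beta\,\frac{|2\rangle+|3\rangle}{\sqrt2},\qquad \alpha|4\rangle+\beta\,\frac{|2\rangle-|3\rangle}{\sqrt2}.$$

Then $C_\Psi=2$ and every $C_n=0$, so all the overlaps have nodes. However,

$$G_{\boldsymbol k}(t)=|\alpha|^4+|\beta|^4+|\alpha\beta|^2(\cos2t+\cos4t)\ge\frac7{32},$$

because $\cos2t+\cos4t\ge-\frac98$ and $|\alpha\beta|^2\le\frac14$. The Fisher zeros stay a fixed distance from the real axis at every size.

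***Conclusion and discussion.*** We have shown that the link between topological nodes and DQPTs does not depend on a single-particle description of the initial state. Boundary twists replace crystal momenta, and the weight $\frac12$ of Ref. [6] becomes a fidelity of $\frac12$ per unit cell.

The three theorems trade generality against strength. Theorem 1 allows any initial state, but gives only an approach to zero with no bound on the time. Theorem 2 locates Fisher zeros in the thermodynamic limit, but needs an equally spaced spectrum and does not by itself prove that $f$ is singular. Theorem 3 proves a stable singularity, but only in one dimension. Whether Eq. (4) is stable against post-quench dispersion for a general correlated state remains open.

For a quench to a staggered potential, $G$ is the Fourier transform of the distribution of one sublattice population in the initial state. In small systems its zeros could therefore be estimated from site-resolved snapshots.

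---

# Supplemental Materials

## Flux threading and the many-body amplitude condition

We use one elementary bound repeatedly. Let $P$ be a polynomial of degree at most $n\ge1$, with $P(1)=1$ and no zero in the closed unit disc. Its zeros $z_i$ satisfy $|1-z_i|<2|z_i|$, so

$$|P(0)|=\prod_i\frac{|z_i|}{|1-z_i|}>2^{-n}.\tag{S1}$$

**Theorem 1** (contrapositive form). *Under phase ergodicity, if $|G|\ge c>0$ for all twists and all $t>0$, then some $S$ has $p_S>2^{-\mu\Omega}$ at every twist.*

**Proof.** Label the post-quench modes by $j=(n,\boldsymbol m)$ with $\boldsymbol m\in(\mathbb Z/L)^d$. Let $\hat n_j(\boldsymbol\theta)$ be their occupation numbers, and define

$$F(\boldsymbol\theta,z)=\langle\Psi(\boldsymbol\theta)|\prod_jz_j^{\hat n_j(\boldsymbol\theta)}|\Psi(\boldsymbol\theta)\rangle .$$

This polynomial has degree at most one in each $z_j$ and is homogeneous of degree $r\Omega$. Its coefficients are continuous in $\boldsymbol\theta\in\mathbb R^d$. The return amplitude is its value at $z_j=e^{-i\varepsilon_jt}$.

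At an ergodic twist, Kronecker's theorem makes these phases dense in the torus $|z_j|=1$, up to a common phase that does not affect $|F|$. Ergodic twists are dense, so by continuity $|F|\ge c$ on the torus for all $\boldsymbol\theta$.

Let $\nu_j$ be the winding number of $F$ as $z_j$ goes once around the unit circle. By continuity it depends neither on the other variables nor on $\boldsymbol\theta$. Since the degree in $z_j$ is at most one, $\nu_j\in\{0,1\}$.

Now increase $\theta_a$ by $2\pi$. The state returns to itself, while the mode $(n,\boldsymbol m)$ becomes the mode $(n,\boldsymbol m+\boldsymbol e_a)$. Hence $\nu_{n,\boldsymbol m}=\nu_{n,\boldsymbol m+\boldsymbol e_a}$ for every direction $a$, and $\nu$ depends only on the band. Let $S$ be the set of bands with $\nu=1$.

Winding numbers add under composition of loops. Rotating all the $z_j$ together gives $|S|\Omega=r\Omega$ by homogeneity, so $|S|=r$.

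Finally, set $z_j=1$ for modes in $S$ and $z_j=u$ for all others. The resulting polynomial $P(u)$ has degree at most $\mu\Omega$ and winding number zero, so it has no zero in the closed disc. Its value $P(0)$ is the probability that all bands outside $S$ are empty, which is $p_S$. Equation (S1) completes the proof. ∎

## Quantization of the number of Fisher zeros

Set $\Delta=1$ and $P(z)=\langle z^N\rangle$, so that $G(t)=P(e^{-it})$. Let $W$ be the number of zeros of $P$ in the open unit disc, counted with multiplicity.

**Lemma.** *Assume clustering and local uniformity. There are constants $A$ and $L_0$ such that the following holds for $L\ge L_0$. If $G$ has no zero within $\delta=A/\ln L$ of $[0,2\pi]$ for the sizes $L$ and $L+1$ and all twists, then $W=w\Omega$ at size $L$, with an integer $w$ independent of the twist.*

**Proof.** Take any twist at size $L$ and any twist at size $L+1$, and mark the second system by a prime.

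*Step 1: the low cumulants agree.* The $j$th cumulant of $N$ is $\kappa_j=\sum_{\boldsymbol x_1,\dots,\boldsymbol x_j}\kappa(n_{\boldsymbol x_1},\dots,n_{\boldsymbol x_j})$, where

$$\kappa(O_1,\dots,O_j)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\Big\langle\prod_{i\in B}O_i\Big\rangle .\tag{S2}$$

The sum runs over set partitions, and each operator product keeps its original order. The absolute values of the coefficients sum to at most $j^j$. The expression vanishes if the indices split into two groups across which all moments factorize.

Let $j\le L^{1/4}$, and link two of the points if their distance is at most $3L^{1/4}$. By local uniformity, each $n_{\boldsymbol x}$ is negligibly close to an operator supported within $L^{1/4}$ of $\boldsymbol x$.

- If the points form a disconnected graph, the truncated operators split into two groups at least $L^{1/4}$ apart. By clustering, the moments factorize up to negligible errors.
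- If the graph is connected, its diameter is at most $3L^{1/2}$. It then lies in the middle of a cube of side $L^{3/4}$, and the moments equal those of $\omega$ up to negligible errors.

The number of tuples, the operator norms and the coefficients in Eq. (S2) multiply these errors by at most $e^{O(j\ln L)}$. Up to that error, both $\kappa_j/\Omega$ and $\kappa_j'/\Omega'$ equal the same sum of $\omega$-cumulants, taken over connected tuples in $\mathbb Z^d$ with $\boldsymbol x_1=0$. Choose $0<c<\frac14$ smaller than the exponents $\gamma$ of these errors. For large $L$,

$$\left|\frac{\kappa_j}{\Omega}-\frac{\kappa_j'}{\Omega'}\right|\le e^{-L^c}\qquad\text{for all }j\le L^c.\tag{S3}$$

*Step 2: continuation along the real axis.* Put $A=32\pi/c$, and take $L$ large enough that $\delta\le1$. In the zero-free neighborhood of $[0,2\pi]$, define $\ell(t)=\Omega^{-1}\ln G(t)$ with $\ell(0)=0$. Since $|G|\le e^{M\Omega|\operatorname{Im}t|}$, we have $\operatorname{Re}\ell\le M$.

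Let $K=\lceil16\pi/\delta\rceil$ and $t_p=2\pi p/K$ for $p=0,\dots,K$. These points are at most $\delta/8$ apart. The Borel–Carathéodory inequality on the disc of radius $\delta$ about $t_p$ gives

$$M+|\ell(t)|\le3\big(M+|\ell(t_p)|\big)\qquad\text{for }|t-t_p|\le\delta/2 .$$

By induction on $p$, the difference $Q=\ell-\ell'$ satisfies $|Q|\le\Gamma=2\cdot3^{K+1}M$ on all these discs of radius $\delta/2$.

Expand $Q$ about $t=0$. Equation (S3) bounds the orders up to $L^c$, and Cauchy's estimate bounds the rest. For large $L$ this gives $|Q|\le\Gamma e^{-L^c/2}$ on $|t|\le\delta/4$.

Suppose that $|Q|\le\Gamma\epsilon$ within $\delta/8$ of $t_p$. Hadamard's three-circles theorem, with radii $\delta/8$, $\delta/4$ and $\delta/2$, gives $|Q|\le\Gamma\sqrt\epsilon$ within $\delta/4$ of $t_p$. That disc contains the disc of radius $\delta/8$ about $t_{p+1}$. Our choice of $A$ gives $2^K\le2L^{c/2}$ and $3^K\le3L^c$, so after $K$ steps

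$$|Q(2\pi)|\le\Gamma\exp(-2^{-K-1}L^c)\le18ML^c\exp(-L^{c/2}/4).\tag{S4}$$

*Step 3: quantization.* As $t$ runs from $0$ to $2\pi$, the point $z=e^{-it}$ circles the origin clockwise and $G$ returns to $1$. The argument principle gives $\ell(2\pi)=-2\pi iW/\Omega$, and likewise for $\ell'$.

If $W/\Omega\ne W'/\Omega'$, then $|Q(2\pi)|\ge2\pi/(\Omega\Omega')$. This contradicts Eq. (S4) for large $L$, so $W/L^d=W'/(L+1)^d$. The denominators are coprime, and the common value is therefore an integer. The two twists were arbitrary, so it does not depend on the twist. ∎

**Proof of Theorem 2.** Suppose there is no zero in the stated region, so that the Lemma applies.

If $w=0$, Eq. (S1) gives $p_0=P(0)>2^{-M\Omega}$ at every twist, contrary to assumption. Hence $W\ge\Omega$ at every twist.

In case (a), $P$ has degree at most $\Omega$, so all of its zeros lie inside the disc. Applying Eq. (S1) to $z^\Omega P(1/z)$ gives $p_{\max}>2^{-\Omega}$ at every twist. This is again a contradiction.

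In case (b), work at the twist where Eq. (3) holds, and let $I(\sigma)$ be the mean of $\ln|P|$ over $|z|=e^\sigma$. Jensen's formula and the positivity of the coefficients of $P$ give

$$I(0)+W\sigma\le I(\sigma)\le\ln\langle e^{\sigma N}\rangle .\tag{S5}$$

It remains to bound $I(0)$ from below. The function $\ln|P|$ is subharmonic and is nonpositive on the unit circle. For $0<\rho<1$, the Poisson kernel at $\rho$ is at least $(1-\rho)/(1+\rho)$. Together with convexity of the exponential, this gives

$$\langle N\rangle\ln\rho\le\ln P(\rho)\le\frac{1-\rho}{1+\rho}\,I(0).$$

Letting $\rho\to1$ yields $I(0)\ge-2\langle N\rangle$. Equations (S5) and (3) now imply $W<\Omega$, a contradiction. ∎

## Singularity of the dynamical free energy in symmetry-protected chains

For an operator $O$ on $l$ consecutive sites, define the transfer map

$$\mathbb E[O](X)=\sum_{\boldsymbol s,\boldsymbol s'}\langle\boldsymbol s'|O|\boldsymbol s\rangle\,A^{\boldsymbol s}XA^{\boldsymbol s'\dagger},\qquad A^{\boldsymbol s}=A^{s_1}\cdots A^{s_l}.$$

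In our gauge $\|\mathbb E[O]\|\le\|O\|$. By injectivity, the one-site map $\mathbb E[1]$ has the simple eigenvalue $1$, with eigenvector $X=1$, and all its other eigenvalues lie inside the unit disc. The norm of the unnormalized state therefore tends to $1$.

Equation (5) has two consequences. First, if $O$ commutes with the symmetry $g'$, then $\mathbb E[O]$ commutes with $X\mapsto V_{g'}XV_{g'}^\dagger$. It therefore preserves the *neutral subspace*, the matrices that commute with $V_{g'}$. Second,

$$\mathbb E[u_g](X)=e^{i\alpha_g}V_g^\dagger\,\mathbb E[1](V_gX).\tag{S6}$$

Thus $\mathbb E[u_g]$ has a unique, simple leading eigenvalue, and its eigenvector $V_g^\dagger$ is not neutral.

**Proof of Theorem 3.** Let $E_1(t)=\mathbb E[e^{-iht}]$. By Eq. (S6) and continuity, we can choose $T>0$ such that the spectral radius of $E_1(T)$ on the neutral subspace is strictly smaller than its full spectral radius. Any time at which $e^{-iht}$ equals $u_g$ up to a phase will do.

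At $\eta=0$, $f(t)=-2\ln\rho(t)$, where $\rho(t)$ is the spectral radius of $E_1(t)$. If $\rho$ vanishes on $[0,T]$, then $f$ is infinite there and we are done. Otherwise $\rho\ge\rho_0>0$ on $[0,T]$, which we now assume.

*Step 1: a determinant for $f$.* Let $t$ range over a bounded complex neighborhood of $[0,T]$. Expand the evolution in a Dyson series in $\eta$, in the interaction picture of $H_0=\sum_xh_x$. This picture does not change the support of $v_x$.

Let $w_Y$ be the sum of the terms in which the set of positions that occur is exactly $Y$. Then

$$e^{-iH_Ft}=e^{-iH_0t}\sum_Yw_Y,\qquad\|w_Y\|\le(e^{C|\eta|}-1)^{|Y|},$$

with $C$ independent of $L$ and $v$. The operator $w_Y$ factorizes over groups of positions with disjoint supports.

Call a bond *crossed* if it lies within the support of some $v_x$ with $x\in Y$. The uncrossed bonds cut the ring into arcs. For an arc of $l\ge2$ sites, let $w^{(l)}$ be the sum of $w_Y$ over the sets $Y$ that are supported in the arc and cross all its inner bonds. There are at most $2^l$ such sets, and each has $|Y|\ge l/R$. Hence

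$$E_l(t)=\mathbb E\big[(e^{-iht})^{\otimes l}w^{(l)}\big]\quad\text{satisfies}\quad\|E_l\|\le\beta^l\qquad(l\ge2),$$

where $\beta\to0$ as $\eta\to0$, uniformly in $v$. By the same count, the sets that cross every bond of the ring contribute $O(\beta^L)$ to the amplitude. The remaining sets contribute

$$Z_L=\sum_{l_1+\dots+l_n=L}l_1\operatorname{Tr}(E_{l_1}\cdots E_{l_n}),$$

where $l_1$ counts the placements of the arc containing site $1$. Summing over $L$ gives

$$\sum_LZ_Lx^L=-x\,\partial_x\ln\mathcal D(x,t),\qquad\mathcal D(x,t)=\det\Big(1-\sum_{l\ge1}x^lE_l(t)\Big).\tag{S7}$$

The function $\mathcal D$ is jointly analytic for $|x|<1/\beta$. As $\eta\to0$, it converges to $\det(1-xE_1)$ uniformly on bounded sets. By Hurwitz's theorem and compactness of $[0,T]$, for small $\eta$ it has a zero with $|x|<2/\rho_0<1/\beta$ at every $t\in[0,T]$.

Let $r(t)$ be the least modulus of a zero of $\mathcal D(\cdot,t)$. This is a continuous function of $t$. Every zero is a pole of the series in Eq. (S7), so that series has radius of convergence $r(t)$. The $O(\beta^L)$ terms do not change this radius. Therefore

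$$f(t)=2\ln r(t).\tag{S8}$$

*Step 2: the sectors at the endpoints.* Every $E_l$ preserves the neutral subspace. The determinant $\mathcal D_0$ restricted to that subspace is therefore a factor of $\mathcal D$. Let $\mathcal I$ be the closed set of times in $[0,T]$ at which $\mathcal D_0$ has a zero of modulus $r(t)$.

At $t=0$, the nearest zero $x=1$ is unique, simple and neutral. Hence $\mathcal I$ contains an interval starting at $0$. By our choice of $T$ and Hurwitz's theorem, $T\notin\mathcal I$ for small $\eta$. The largest $t_1$ with $[0,t_1]\subset\mathcal I$ thus satisfies $0<t_1<T$.

*Step 3: $f$ is singular at $t_1$.* Suppose that $f$ is real-analytic at $t_1$. By Eq. (S8), $\ln r(t)$ extends holomorphically to a complex neighborhood of $t_1$.

By the Weierstrass preparation theorem and Puiseux's theorem, there is an integer $m$ with the following property. For $t=t_1-s^m$ and small $s$, the zeros of $\mathcal D_0$ near the circle $|x|=r(t_1)$ are given by finitely many holomorphic functions of $s$. Since $[0,t_1]\subset\mathcal I$, one of them, $x(s)$, has modulus $r(t)$ along a sequence of positive $s$ tending to $0$. Define

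$$y(s)=\ln x(s)-\ln r(t_1-s^m).$$

This function is holomorphic near $s=0$. Its real part vanishes along that sequence, and hence for all small real $s$. Schwarz reflection then gives

$$\operatorname{Re}y(\bar s)=-\operatorname{Re}y(s).$$

Now take $s$ with $s^m<0$, which corresponds to a real time $t>t_1$. Both $x(s)$ and $x(\bar s)$ are zeros of $\mathcal D$ at this time, so their moduli are at least $r(t)$. Thus $\operatorname{Re}y(s)$ and $\operatorname{Re}y(\bar s)$ are both nonnegative, and by the reflection identity both vanish.

It follows that $\mathcal D_0$ has a zero of modulus $r(t)$ for all $t$ slightly larger than $t_1$. This contradicts the definition of $t_1$. Hence $f$ is not analytic at $t_1$, for every sufficiently small $\eta$, including $\eta=0$. ∎
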